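\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\M}{\mathcal M}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm U}
\newcommand{\SO}{\mathrm{SO}}
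\newcommand{\GL}{\mathrm{GL}}
\newcommand{\question}[1]{\vskip6pt{\it #1}\vskip6pt}

\title{Spherically symmetric monopoles and the Lefschetz property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the spherically symmetric, finite energy solutions of the Bogomolny equations on $\R^3$, for every compact connected gauge group, every action of the rotations on the bundle and every pattern of symmetry breaking. Prescribed data at infinity come from a smooth monopole precisely when a nilpotent matrix determined by those data can be perturbed, in the direction of increasing mass, to one with the hard Lefschetz property. The solutions are then parametrized by a smooth algebraic variety of explicit dimension.

For unitary groups the criterion becomes a question about disjoint paths in a finite graph. When the symmetry breaking is maximal, we also determine which charges carry irreducible monopoles, and on how many parameters these depend.
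\end{abstract}

\maketitle

\section*{Introduction}

A monopole with compact connected gauge group $G$ consists of a connection $A$ on a principal $G$-bundle over $\R^3$ and a section $\Phi$ of the adjoint bundle, both smooth, such that
$$F_A=*\,d_A\Phi,\qquad \int_{\R^3}|F_A|^2<\infty .$$
This paper is about the most symmetric ones.

\begin{definition}
A {\it spherical monopole} is a monopole together with a lift to the bundle of the action of $\SU(2)$ by rotations, preserving $A$ and $\Phi$. The action on the fibre over the origin is a homomorphism $\rho:\SU(2)\to G$, called the {\it isotropy}.
\end{definition}

For $G=\SU(2)$ the only nontrivial example, up to scale, is that of Prasad and Sommerfield \cite{PS}. For larger groups, Wilkinson and Goldhaber \cite{WG} described the point singularities that can serve as models at infinity. Bais and Weldon \cite{BW} and Wilkinson and Bais \cite{WB} found smooth solutions when $\rho$ is the irreducible representation in $\SU(N)$. Their work was extended, by means of the Toda equations, to the principal homomorphism into any simple group \cite{LS80,GGO}. For other isotropies the radial equations can still be integrated locally \cite{LS83}, but this does not say which solutions are regular from the origin to infinity. Particular ones have been found directly, as with Weinberg's family for $\SO(5)$ \cite{We}, through the Nahm transform \cite{BCGPS}, and from symmetric rational maps \cite{IS}. More recently, Charbonneau, Dayaprema, Lang, Nagy and Yu \cite{CDLNY} gave a structure theorem for spherically symmetric Nahm data and obtained further families. To our knowledge, neither of the following has been carried out in general:
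\begin{enumerate}
\item the description of all spherical monopoles with a given isotropy;
\item the determination of the masses and magnetic charges for which a spherical monopole, or an irreducible one, exists.
\end{enumerate}
Our results answer the questions below. We write $(e,h,e^*)$ for the $\mathfrak{sl}(2,\C)$-triple defined by $\rho$ in the complexified Lie algebra $\fg$ of $G$.

\question{What are the spherical monopoles with isotropy $\rho$?}

Once framed at the origin, they correspond bijectively to the Hermitian elements $\nu\in\fg$ which commute with $h$ and for which $e$ lies in the sum of the nonnegative eigenspaces of $\ad\nu$ (Theorem \ref{T:main}). No condition at infinity is imposed besides finite energy. We prove that every spherical monopole has a mass $\mu$, a charge $k$ and a residual homomorphism of $\SU(2)$ into the unbroken group, given by a nilpotent element $e_\infty$. All three can be read off from $\nu$.

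\question{Which masses and charges occur?}

The data $(\mu,k,e_\infty)$ determine $h$, and hence a grading of any faithful representation $V$ of $G$. They come from a smooth monopole if and only if
\vskip6pt\noindent
{\it by adding to $e_\infty$ an element of degree two that raises the mass, one can obtain an operator whose $j$-th power is an isomorphism $V_{-j}\to V_j$ for every $j\ge1$.}
\vskip6pt\noindent
This is Theorem \ref{T:existence}. The monopoles with the given data are then parametrized by a smooth variety (Theorem \ref{T:moduli}).

\question{What does this say for unitary groups?}

The criterion asks for systems of disjoint paths in a graph with $N$ vertices (Theorem \ref{T:paths}). If the $N$ masses are distinct, a spherical monopole exists exactly when some direct sum of Wilkinson--Bais monopoles has the same masses and charges. This is no longer so if masses coincide.

\question{Are there irreducible monopoles with those charges?}

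Sometimes. For distinct masses we attach a nonnegative integer to each pair of Wilkinson--Bais summands. An irreducible spherical monopole exists if and only if the pairs with a positive integer form a connected graph on the summands (Theorem \ref{T:irreducible}).
\vskip6pt

The element $\nu$ is the value on one ray of the rational map that Jarvis \cite{Ja} attaches to a monopole by radial scattering. For monopoles obeying his boundary conditions, the bijection in Theorem \ref{T:main} is the equivariant form of his correspondence, and Ioannidou and Sutcliffe \cite{IS} used that correspondence to construct examples. Our proof does not depend on it. We use the convexity method that Donaldson introduced for Nahm's equations \cite{Do}, with a model at infinity of the kind used by Kronheimer \cite{Kr}, Biquard \cite{Bi} and Kovalev \cite{Ko}. For regular masses, the varieties we obtain are the ones studied by De Concini, Lusztig and Procesi \cite{DLP} inside Springer fibres.

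The plan is the following. Section \ref{S:radial} reduces the problem to ordinary differential equations, which Section \ref{S:potential} interprets as motion in a convex potential. Section \ref{S:infinity} studies solutions near infinity. The classification is proved in Section \ref{S:classification} and made explicit for unitary groups in Section \ref{S:unitary}. The last section contains examples.

\section{The Radial Equations}\label{S:radial}

We first fix notation, recall the reduced equations and collect two facts from linear algebra.

Embed $G$ in $\U(N)$ and put $V=\C^N$. The complexified Lie algebra $\fg\subset\mathfrak{gl}(V)$ is closed under taking adjoints. We let $\fm$ be its real subspace of Hermitian elements and use the inner product $\langle x,y\rangle=\operatorname{Re}\tr(xy^*)$. The complexification of a compact group $K$ is written $K^c$.

Given $h\in\fm$ with integer eigenvalues, $V_j$ and $\fg_j$ are the $j$-eigenspaces of $h$ and $\ad h$. A subscript $j$ on a subspace of $\fg$ means its intersection with $\fg_j$, and a subscript $0$ on a group means the centralizer of $h$ in it. For $\nu\in\fm$, we let $L^\nu$ be the centralizer of $\nu$ in $G$, $\fl^\nu$ the kernel of $\ad\nu$ in $\fg$, and $\fn^\nu$ the sum of its eigenspaces with positive eigenvalue.

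Take a spherical monopole, choose a point in the fibre over the origin and move it by parallel transport along rays. In the resulting trivialization, for all $R\in \SU(2)$,
\begin{equation}\label{E:invariant}
A_x(x)=0,\qquad A_{Rx}(Rv)=\Ad_{\rho(R)}A_x(v),\qquad \Phi(Rx)=\Ad_{\rho(R)}\Phi(x).
\end{equation}

\begin{definition}
A {\it $\rho$-monopole} is a monopole on the trivial bundle which satisfies \eqref{E:invariant}.
\end{definition}

A gauge transformation between two connections with $A_x(x)=0$ is constant. So the isomorphism classes of spherical monopoles with isotropy $\rho$ are the orbits of $\rho$-monopoles under the centralizer $Z(\rho)\subset G$.

\begin{remark}
Nothing is lost by including the lift in the definition. Suppose that a monopole is gauge equivalent to each of its rotations. In radial gauge its symmetries form a closed subgroup of $\SO(3)\times G$ that maps onto $\SO(3)$. The Lie algebra of this compact group has a summand mapping isomorphically onto $\mathfrak{so}(3)$, and this summand gives a lift.
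\end{remark}

Let $T_1,T_2,T_3$ be the images under $d\rho$ of the infinitesimal rotations about the axes, so that $[T_1,T_2]=T_3$, and put
$$h=2iT_3,\qquad e=iT_1-T_2 .$$
Then $[h,e]=2e$ and $[e,e^*]=h$. At the point $(0,0,r)$ we set
$$U_1=T_1-rA_2,\qquad U_2=T_2+rA_1,\qquad B=iU_1-U_2,\qquad \varphi=-i\Phi .$$
The next proposition is the usual reduction (compare \cite{WB,LS80}).

\begin{proposition}\label{P:reduction}
Pairs $(A,\Phi)$ on $\R^3\setminus\{0\}$ satisfying \eqref{E:invariant} correspond to pairs of functions $B:(0,\infty)\to\fg_2$ and $\varphi:(0,\infty)\to\fm_0$. The Bogomolny equations become
\begin{equation}\label{E:radial}
B'=[B,\varphi],\qquad 2r^2\varphi'=h-[B,B^*],
\end{equation}
and for a solution
\begin{equation}\label{E:energy}
\int|F_A|^2=4\pi\int_0^\infty\big(r^2|\varphi'|^2+|B'|^2\big)\,dr .
\end{equation}
If the pair is smooth at the origin, then $\varphi$ and $B$ are continuous at $0$ and $B(0)=e$.
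\end{proposition}

\begin{proof}
An invariant pair is determined by its values on the positive $x_3$-axis, and these need only be invariant under rotation about that axis. This says $[T_3,\Phi]=0$, $[T_3,U_1]=U_2$ and $[T_3,U_2]=-U_1$, that is, $\varphi\in\fm_0$ and $B\in\fg_2$.

Differentiating \eqref{E:invariant} along the other two rotations gives, on the axis,
\begin{gather*}
r\partial_1\Phi=[T_2,\Phi],\qquad r\partial_1A_2=[T_2,A_2],\qquad r\partial_1A_3=-A_1,\\
r\partial_2\Phi=-[T_1,\Phi],\qquad r\partial_2A_1=-[T_1,A_1],\qquad r\partial_2A_3=-A_2 .
\end{gather*}
Therefore
\begin{align*}
(F_{23},F_{31},F_{12})&=\big(r^{-1}U_1',\ r^{-1}U_2',\ r^{-2}([U_1,U_2]-T_3)\big),\\
d_A\Phi&=\big(r^{-1}[U_2,\Phi],\ -r^{-1}[U_1,\Phi],\ \Phi'\big).
\end{align*}
Since $[B,B^*]=2i[U_1,U_2]$ and $|B'|^2=|U_1'|^2+|U_2'|^2$, we obtain \eqref{E:radial} and \eqref{E:energy}. The last assertion is clear.
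\end{proof}

\begin{definition}
An element $x\in\fg$ is {\it standard} if $[[x,x^*],x]=2x$, so that $(x,[x,x^*],x^*)$ comes from a homomorphism $\SU(2)\to G$. We allow $x=0$.

An {\it asymptotic type} is a triple $(\mu,k,e_\infty)$ of commuting elements, with $\mu,k\in\fm$ and $e_\infty$ standard, such that $2k+[e_\infty,e_\infty^*]$ has integer eigenvalues. We call $\mu$ the {\it mass} and $k$ the {\it charge}, and we consider types up to conjugation by $G$.
\end{definition}

\begin{example}\label{Ex:point}
If $(\mu,k,e_\infty)$ is an asymptotic type with $2k+[e_\infty,e_\infty^*]=h$, then $B=e_\infty$ and $\varphi=\mu-k/r$ solve \eqref{E:radial}. These are the point monopoles of \cite{WG}. The Prasad--Sommerfield solution
$$B=\frac{mr}{\sinh mr}\,e,\qquad \varphi=\Big(m\coth mr-\frac1r\Big)\frac h2\qquad(m>0)$$
is asymptotic to the point monopole of type $(mh/2,h/2,0)$.
\end{example}

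\begin{definition}
An element $x\in\fg_2$ has the {\it Lefschetz property} if $x^j:V_{-j}\to V_j$ is an isomorphism for all $j\ge1$.
\end{definition}

In the two lemmas below, $h$ may be any element of $\fm$ with integer eigenvalues.

\begin{lemma}\label{L:standard}
Let $\nu\in\fm_0$ and $x\in\fl^\nu_2$. The $(L^\nu_0)^c$-orbit of $x$ contains a standard element $y$. Moreover, $x$ has the Lefschetz property if and only if $[y,y^*]=h$.
\end{lemma}

\begin{proof}
By the graded Jacobson--Morozov theorem, $x$ belongs to an $\mathfrak{sl}(2,\C)$-triple $(x,h',f')$ with $h'\in\fl_0^\nu$ and $f'\in\fl^\nu_{-2}$. The element $h-h'$ commutes with the triple and is diagonalizable with integer eigenvalues. Hence the image of $\SU(2)$ and the circle $\exp i\theta(h-h')$ generate a compact subgroup of $(L^\nu)^c$, which contains $\exp i\theta h$. By Cartan's theorem this subgroup is conjugated into $L^\nu$ by some $\exp\xi$, with $\xi\in\fm\cap\fl^\nu$. Then $y=\Ad_{\exp\xi}x$ is standard. Also $\Ad_{\exp\xi}h$ is Hermitian, so $\exp2\xi$ commutes with $h$, and $\xi\in\fl^\nu_0$.

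Now $h-[y,y^*]$ is Hermitian and commutes with $y$ and $y^*$. So $V$ is a sum of irreducible representations of the triple of $y$, on each of which $h-[y,y^*]$ is a scalar $c$. The eigenvalues of $h$ on such a summand form a string centred at $c$. If $c>0$ and the top of the string is $j$, then $y^j:V_{-j}\to V_j$ is not onto. If $c<0$ and the bottom is $-j$, it is not injective. If every $c$ vanishes, all these maps are isomorphisms.
\end{proof}

\begin{lemma}\label{L:polar}
Let $b\in G_0^c$ and let $u=b(b^*b)^{-1/2}\in G_0$. If $\Ad_b(x^*)=(\Ad_bx)^*$, then $\Ad_ux=\Ad_bx$. The hypothesis holds if $x$ and $\Ad_bx$ are both Hermitian. It also holds if $x$ and $y=\Ad_bx$ are both standard and $\Ad_b[x,x^*]=[y,y^*]$.
\end{lemma}

\begin{proof}
The hypothesis says that $b^*b$ commutes with $x^*$, hence with $x$, and then so does its square root. The last sentence holds because the third member of an $\mathfrak{sl}(2,\C)$-triple is determined by the other two.
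\end{proof}

\section{A Convex Potential}\label{S:potential}

Here we rewrite \eqref{E:radial} as a second order equation in a space of nonpositive curvature, in the manner of \cite{Do}. This gives a comparison principle, and from it an existence result.

Let $X=G_0\backslash G_0^c$, with base point $o=[1]$ and with the symmetric metric for which $s\mapsto[\exp(s\xi)g]$ is a geodesic of speed $|\xi|$ whenever $\xi\in\fm_0$. It is complete, simply connected and nonpositively curved, and it is a closed totally geodesic submanifold of $\U(N)\backslash\GL(N,\C)$. The distance $d([g_1],[g_2])$ is comparable to the larger of $\log\|g_1g_2^{-1}\|$ and $\log\|g_2g_1^{-1}\|$.

Every path $\gamma$ in $X$ has a {\it horizontal lift} $g$, meaning that $\varphi=-g'g^{-1}$ is Hermitian. The lift is unique up to a constant left factor in $G_0$. It identifies the tangent spaces along $\gamma$ with $\fm_0$ by parallel transport, so that the velocity of $\gamma$ is $-\varphi$ and its acceleration is $-\varphi'$.

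Consider the Kempf--Ness function
$$W([g])=\frac14|\Ad_ge|^2-\frac12\sum_j j\log\big|\det(g|_{V_j})\big| .$$
If $B=\Ad_ge$, the first two derivatives of $W([\exp(s\xi)g])$ at $s=0$ are $\frac12\langle\xi,[B,B^*]-h\rangle$ and $|[\xi,B]|^2$. Thus $W$ is convex and has a minimum at $o$. Define the {\it tension} of a path by
$$\tau(\gamma)=\nabla_r\gamma'-r^{-2}\grad W(\gamma)=-\varphi'+\frac{h-[B,B^*]}{2r^2}.$$
Along a horizontal lift, $B=\Ad_ge$ automatically satisfies $B'=[B,\varphi]$. So $(B,\varphi)$ solves \eqref{E:radial} exactly when $\tau(\gamma)=0$.

Conversely, a $\rho$-monopole has a {\it scattering matrix} $g(r)\in G_0^c$, defined by
$$g'=-\varphi g,\qquad g(0)=1 .$$
The first equation in \eqref{E:radial} gives $B=\Ad_ge$. Hence $\gamma=[g]$ is a path of zero tension starting at $o$, and it determines the monopole.

\begin{lemma}\label{L:comparison}
Let $\gamma_1,\gamma_2$ be smooth paths and $D=d(\gamma_1,\gamma_2)$. Wherever $D>0$,
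$$D''\ge-|\tau(\gamma_1)|-|\tau(\gamma_2)| .$$
\end{lemma}

\begin{proof}
Off the diagonal, $d$ is a smooth convex function on $X\times X$. Let $v_1,v_2$ be the unit tangent vectors, at its two ends, of the geodesic from $\gamma_1(r)$ to $\gamma_2(r)$. Then
$$D''\ge\langle v_2,\nabla_r\gamma_2'\rangle-\langle v_1,\nabla_r\gamma_1'\rangle .$$
Convexity of $W$ along that geodesic gives $\langle v_2,\grad W\rangle\ge\langle v_1,\grad W\rangle$, and the result follows.
\end{proof}

\begin{lemma}\label{L:solve}
Let $c:(0,\infty)\to X$ be a smooth path with $c=o$ on $(0,1]$ and $\int r|\tau(c)|\,dr<\infty$. There is a path $\gamma:(0,\infty)\to X$ of zero tension such that $d(\gamma,c)\le C\min(r,1)$ for some constant $C$.
\end{lemma}

\begin{proof}
As $W$ is bounded below, the action $\int_{1/n}^n(\frac12|\gamma'|^2+r^{-2}W(\gamma))\,dr$ has a minimizer $\gamma_n$ among paths that agree with $c$ at both ends. It is smooth and has zero tension. Let
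$$u(r)=\int_0^\infty\min(r,s)\,|\tau(c)(s)|\,ds,$$
so that $0\le u\le C\min(r,1)$ and $u''=-|\tau(c)|$. By Lemma \ref{L:comparison}, $d(\gamma_n,c)-u$ is convex on each maximal interval where $\gamma_n\ne c$. It is nonpositive at the ends of such an interval, so $d(\gamma_n,c)\le u$ everywhere.

On a compact subinterval of $(0,\infty)$ the $\gamma_n$ are therefore uniformly bounded, and by the equation so are their accelerations. In nonpositive curvature,
$$\big(\tfrac12d(\gamma_n,o)^2\big)''\ge|\gamma_n'|^2-d(\gamma_n,o)\,|\nabla_r\gamma_n'| .$$
Integrating against a cut-off function bounds the speeds locally in $L^2$, and then uniformly because the accelerations are bounded. A subsequence of the $\gamma_n$ converges smoothly on compact sets to the required path.
\end{proof}

\begin{lemma}\label{L:origin}
Let $\gamma:(0,\infty)\to X$ have zero tension and satisfy $d(\gamma,o)=O(r)$ as $r\to0$. Then $\gamma$ has a horizontal lift with $g(0)=1$, and the corresponding solution $(A,\Phi)$ extends smoothly across the origin.
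\end{lemma}

\begin{proof}
The gradient of $W$ vanishes at $o$, so $|\varphi'|=O(1/r)$ and $\varphi=O(|\log r|)$. Hence any horizontal lift has a limit at $r=0$. The limit lies in $G_0$, and we may take it to be $1$. Then $B'=O(|\log r|)$ and $B-e=O(r|\log r|)$. It follows from \eqref{E:invariant} that $A$ and $\Phi$ are $O(|\log r|)$ and that their first derivatives are $O(|\log r|/r)$. So $(A,\Phi)$ is a solution of class $W^{1,2}$ near the origin.

We use Uhlenbeck's theorem \cite{Uh}: a $W^{1,2}$ connection on a $3$-ball whose curvature is small in $L^{3/2}$ can be made to satisfy $d^*A=0$ by a gauge transformation $u\in W^{2,2}\subset C^0$. This applies on a small ball about the origin. In the new gauge the Bogomolny equations form a first order elliptic system with quadratic nonlinearity. As $W^{1,2}\subset L^6$, the solution is locally in $W^{1,3}$, then in every $W^{1,p}$, and finally smooth. The transformation $u$ is smooth off the origin, since it relates smooth connections there.

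Let $v$ be the smooth transformation which puts the new connection in radial gauge and has $v(0)=u(0)^{-1}$. Then $vu$ is continuous and constant along rays, so $vu=1$. Therefore $(A,\Phi)$ was already smooth.
\end{proof}

\section{Behaviour at Infinity}\label{S:infinity}

This section has two independent parts. We show that a solution with $B$ bounded converges to a point monopole, and that the scattering matrix of any $\rho$-monopole has a definite exponential rate.

\begin{lemma}\label{L:linear}
Let $S$ be a self-adjoint matrix and let $x$ be a bounded solution of $x'=Sx+\varepsilon(r)$ on $[1,\infty)$. If $\varepsilon\to0$ then $Sx\to0$, and if $\varepsilon=O(1/r)$ then $Sx=O(1/r)$.
\end{lemma}

\begin{proof}
On an eigenspace with eigenvalue $\lambda>0$, boundedness gives $x(r)=-\int_r^\infty \exp(\lambda(r-s))\varepsilon(s)\,ds$. For $\lambda<0$, use variation of constants starting from $r=1$.
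\end{proof}

\begin{proposition}\label{P:limit}
Let $(B,\varphi)$ solve \eqref{E:radial} on $[1,\infty)$, with $B$ bounded. Then its energy on $[1,\infty)$ is finite. There is an asymptotic type $(\mu,k,B_\infty)$, with $2k+[B_\infty,B_\infty^*]=h$, such that
\begin{equation}\label{E:asymptotics}
\varphi=\mu-k/r+o(1/r),\qquad B\to B_\infty .
\end{equation}
\end{proposition}

\begin{proof}
We have $\varphi'=O(r^{-2})$, so $\varphi=\mu-\psi/r$ with $\mu\in\fm_0$ constant and $\psi$ bounded. The energy is finite because
$$\langle\varphi,h-[B,B^*]\rangle'=2\big(r^2|\varphi'|^2+|B'|^2\big).$$

Let $\Pi$ be the orthogonal projection onto $\fl^\mu$. Since $B'=-[\mu,B]+O(1/r)$, Lemma \ref{L:linear} gives $(1-\Pi)B=O(1/r)$. Then $(1-\Pi)\varphi'=O(r^{-3})$, and so $(1-\Pi)\psi=O(1/r)$. In the variable $t=\log r$, equations \eqref{E:radial} read
$$\dot B=-r[\mu,B]+[\psi,B],\qquad \dot\psi=\psi+\tfrac12([B,B^*]-h).$$
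Thus $y=(\Pi B,\Pi\psi)$ is a bounded solution of $\dot y=\nabla f(y)+O(1/r)$, where $f$ is the polynomial on $\fl^\mu_2\times(\fm_0\cap\fl^\mu)$ given by
$$f(B,\psi)=\tfrac12|\psi|^2+\tfrac12\langle\psi,[B,B^*]-h\rangle .$$

Convergence now follows by \L ojasiewicz's argument. Put $a=|\nabla f(y)|+1/r$. For a large constant $C$, the bounded function $f(y)-C/r^2$ has $t$-derivative at least $a^2/4$, so it increases to a limit $f_\infty$. Then $E=f_\infty-f(y)+C/r^2$ is positive, tends to zero and satisfies $\dot E\le-a^2/4$. The gradient inequality \cite{Lo} provides $\theta\in[\frac12,1)$ such that $|f-f_\infty|^\theta\le C_1|\nabla f|$ at all points of a given compact set where $|f-f_\infty|$ is small. Hence $E^\theta\le C_2a$ for large $t$, and
$$-\frac d{dt}E^{1-\theta}\ge\frac{1-\theta}{4C_2}\,a .$$
So $a$ is integrable in $t$. As $|\dot y|=O(a)$, the path $y$ converges to a critical point $(B_\infty,k)$ of $f$.

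The equations for a critical point are $[k,B_\infty]=0$ and $2k=h-[B_\infty,B_\infty^*]$. Together with $[h,B_\infty]=2B_\infty$, they show that $B_\infty$ is standard.
\end{proof}

\begin{definition}
A $\rho$-monopole {\it has type} $(\mu,k,B_\infty)$ if \eqref{E:asymptotics} holds.
\end{definition}

For the second part we assume only finite energy. The proof begins with a case of Perron's theorem on linear systems with convergent coefficients.

\begin{proposition}\label{P:exponent}
Let $g$ be the scattering matrix of a $\rho$-monopole. There is a unique $\nu\in\fm_0$ such that
\begin{equation}\label{E:exponent}
d\big([g(r)],[\exp(-r\nu)]\big)=o(r).
\end{equation}
It satisfies $e\in\fl^\nu+\fn^\nu$.
\end{proposition}

\begin{proof}
By \eqref{E:energy} and the Cauchy--Schwarz inequality, $\varphi'$ is integrable on $[1,\infty)$ and $B=O(\sqrt r)$. So $\varphi$ has a limit $\mu$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_N$.

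Take a real number $\lambda$ which is not one of these, and let $n$ be the number of eigenvalues larger than $\lambda$. For $v\in V$ put $w=\exp(\lambda r)gv$, so that $w'=(\lambda-\varphi)w$. With $J=\operatorname{sign}(\lambda-\mu)$, the function $q=\langle Jw,w\rangle$ satisfies $q'\ge\delta|w|^2$ for $r\ge r_0$, where $\delta>0$ and $r_0$ do not depend on $v$. For each $R>r_0$, the vectors $v$ with $Jw(R)=-w(R)$ form an $n$-dimensional space, and for them $q\le0$ on $[r_0,R]$. A limit of these spaces as $R\to\infty$ has $q\le0$ on $[r_0,\infty)$. For $v$ in this limit, $w$ is square integrable, and hence bounded since $|w'|\le C|w|$.

So $|gv|=O(\exp(-\lambda r))$ on a space of dimension at least $n$. Letting $\lambda$ increase to $\lambda_i$, we see that the vectors with $\log|gv|\le-\lambda_ir+o(r)$ form a space of dimension at least $i$. Choose an orthonormal basis $v_1,\dots,v_N$ with $v_i$ in the $i$-th of these spaces, and define $\nu v_i=\lambda_iv_i$. Then $b=g\exp(r\nu)$ has $\log\|b\|\le o(r)$. Also $\log|\det b|=\int_0^r\tr(\mu-\varphi)=o(r)$, so $\log\|b^{-1}\|\le o(r)$. This proves \eqref{E:exponent} in $\U(N)\backslash\GL(N,\C)$.

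The distance from the ray $[\exp(-r\nu)]$ to $X$ is convex, zero at $r=0$ and $o(r)$. It therefore vanishes, and $\nu\in\fm_0$. The same reasoning applied to two rays gives uniqueness. Finally, $\Ad_{\exp(-r\nu)}e=\Ad_{b^{-1}}B$ grows less than exponentially, so $e$ has no component in a negative eigenspace of $\ad\nu$.
\end{proof}

\begin{definition}
The element $\nu$ in \eqref{E:exponent} is the {\it exponent} of the $\rho$-monopole.
\end{definition}

\section{The Classification}\label{S:classification}

We can now describe all spherical monopoles. We do this first for a fixed isotropy, and then for a fixed asymptotic type.

\begin{theorem}\label{T:main}
The exponent is a $Z(\rho)$-equivariant bijection from the set of $\rho$-monopoles onto
$$\mathcal S(\rho)=\{\nu\in\fm_0: e\in\fl^\nu+\fn^\nu\}.$$
Let $\nu\in\mathcal S(\rho)$, and let $e_\infty$ be any standard element in the $(L_0^\nu)^c$-orbit of the $\fl^\nu$-component of $e$. Then the monopole with exponent $\nu$ has a type, and this type is $G_0$-conjugate to $(\nu,\kappa,e_\infty)$, where $2\kappa=h-[e_\infty,e_\infty^*]$.
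\end{theorem}

\begin{proof}
The map is defined by Proposition \ref{P:exponent} and is clearly equivariant.

\vskip4pt\noindent
(i) {\it It is injective.} Suppose that two $\rho$-monopoles have the same exponent, and let $D$ be the distance between their paths in $X$. By Lemma \ref{L:comparison}, $D$ is convex where it is positive, hence convex. As $D(0)=0$ and $D=o(r)$, it vanishes.

\vskip4pt\noindent
(ii) {\it It is surjective.} Let $\nu\in\mathcal S(\rho)$. An element $e_\infty$ as in the statement exists by Lemma \ref{L:standard}. So there is $a\in(L_0^\nu)^c$ with $\Ad_ae=e_\infty+x$ and $x\in\fn^\nu$. The elements $\nu$, $\kappa$ and $e_\infty$ commute. Put
$$\hat g(r)=\exp(-r\nu+\kappa\log r)\,a .$$
This path is horizontal, with $\hat\varphi=\nu-\kappa/r$, and $\Ad_{\hat g}e-e_\infty$ decays exponentially. By Example \ref{Ex:point}, the tension of $[\hat g]$ also decays exponentially.

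Choose a smooth path $c$ equal to $o$ for $r\le1$ and to $[\hat g]$ for $r\ge2$. Lemmas \ref{L:solve} and \ref{L:origin} produce a smooth solution on $\R^3$, with scattering matrix $g$, for which $b=g\hat g^{-1}$ and its inverse are bounded on $[2,\infty)$. Then
\begin{equation}\label{E:B}
B=\Ad_b(e_\infty+o(1))
\end{equation}
is bounded. By Proposition \ref{P:limit} the solution has finite energy, and it has a type $(\mu,k,B_\infty)$. Its exponent is $\nu$, because $[\hat g]$ is at distance $O(\log r)$ from $[\exp(-r\nu)]$.

\vskip4pt\noindent
(iii) {\it The type is as stated.} Define self-adjoint operators on $\mathfrak{gl}(V)$ by $Sy=-\mu y+y\nu$ and $S_1y=ky-y\kappa$. They commute, and by \eqref{E:asymptotics}
$$b'=-\varphi b+b\hat\varphi=Sb+\frac{S_1b+o(1)}r .$$
Lemma \ref{L:linear} gives $Sb\to0$. The projection $b_0$ of $b$ onto $\ker S$ satisfies $\dot b_0=S_1b_0+o(1)$ in the variable $t=\log r$, so the same lemma gives $S_1b_0\to0$. Let $b_\infty\in G_0^c$ be a limit point of $b$. Using \eqref{E:B} as well, we find that $\Ad_{b_\infty}$ takes $(\nu,\kappa,e_\infty)$ to $(\mu,k,B_\infty)$. It also takes $[e_\infty,e_\infty^*]=h-2\kappa$ to $[B_\infty,B_\infty^*]=h-2k$. By Lemma \ref{L:polar}, $b_\infty$ can be replaced by an element of $G_0$.
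\end{proof}

\begin{corollary}
For every $\rho$ and every $\mu\in\fm$, there is a spherical monopole with isotropy $\rho$ and mass conjugate to $\mu$.
\end{corollary}

\begin{proof}
The elements $h$ and $e$ lie in a Borel subalgebra, which is contained in $\fl^\nu+\fn^\nu$ for some $G$-conjugate $\nu$ of $\mu$. Since $h$ is Hermitian, it lies in $\fl^\nu$. Hence $\nu\in\mathcal S(\rho)$.
\end{proof}

We now change our point of view and fix an asymptotic type $(\mu,k,e_\infty)$. We grade by
$$h=2k+[e_\infty,e_\infty^*],$$
and write $L,\fl,\fn$ for $L^\mu,\fl^\mu,\fn^\mu$. Let $P_0$ be the parabolic subgroup of $G_0^c$ with Lie algebra $\fl_0+\fn_0$, so that $G_0^c/P_0=G_0/L_0$. The set
$$Y=\Ad(L_0^c)e_\infty+\fn_2$$
is a smooth, irreducible, locally closed subvariety of $\fg_2$, and it is stable under $P_0$.

\begin{theorem}\label{T:existence}
There is a spherical monopole of type $(\mu,k,e_\infty)$ if and only if some element of $e_\infty+\fn_2$ has the Lefschetz property. In that case the type determines the isotropy up to conjugation.
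\end{theorem}

\begin{proof}
Suppose that there is such a monopole. By Theorem \ref{T:main}, after a conjugation its exponent is $\mu$, its isotropy has $[e,e^*]=h$, and $\Ad_ae\in e_\infty+\fn_2$ for some $a\in L_0^c$. The element $\Ad_ae$ has the Lefschetz property because $e$ does.

Conversely, let $x\in e_\infty+\fn_2$ have the Lefschetz property. By Lemma \ref{L:standard} with $\nu=0$, some $e=\Ad_px$ with $p\in G_0^c$ is standard and has $[e,e^*]=h$. Both conditions are preserved by $G_0$, and $G_0^c=G_0P_0$, so we may take $p\in P_0$. Then $e\in Y$. If $\rho$ is the homomorphism defined by $e$, we have $\mu\in\mathcal S(\rho)$, and the $\rho$-monopole with exponent $\mu$ has the given type.

Finally, a standard $e$ with $[e,e^*]=h$ satisfies $[\fg_0,e]=\fg_2$, so its $G_0^c$-orbit is Zariski open in $\fg_2$. Any two such elements are therefore conjugate under $G_0^c$, and under $G_0$ by Lemma \ref{L:polar}.
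\end{proof}

\begin{theorem}\label{T:moduli}
Assume that the condition of Theorem \ref{T:existence} holds, and fix $\rho$ with $[e,e^*]=h$. The $\rho$-monopoles whose type is conjugate to $(\mu,k,e_\infty)$ are in $Z(\rho)$-equivariant bijection with
$$\M=\{gP_0\in G_0^c/P_0:\Ad_{g^{-1}}e\in Y\}.$$
This is a smooth quasi-projective variety of complex dimension
\begin{equation}\label{E:dimension}
\dim\fn_0-\dim\fn_{-2}-\dim\big(\fl_2/[\fl_0,e_\infty]\big).
\end{equation}
It is projective if $e_\infty=0$, and connected if $Z(\rho)$ is connected.
\end{theorem}

\begin{proof}
An element of $G$ conjugating the given type to that of a $\rho$-monopole fixes $h$, so it lies in $G_0$. By Theorem \ref{T:main}, the monopoles in question are those whose exponent is $\Ad_u\mu$, where $u\in G_0$ and $\Ad_{u^{-1}}e\in Y$. This gives the bijection.

For the rest we argue as in \cite{DLP}. The map $g\mapsto\Ad_{g^{-1}}e$ is a submersion from $G_0^c$ onto a Zariski open subset of $\fg_2$, and its fibres are cosets of $Z(\rho)^c$. Hence $\M$ is smooth, and its codimension in $G_0^c/P_0$ is that of $Y$ in $\fg_2$. Formula \eqref{E:dimension} follows from $\dim G_0^c/P_0=\dim\fn_0$ and $\fg_2=(\fn_{-2})^*\oplus\fl_2\oplus\fn_2$. If $e_\infty=0$, then $Y=\fn_2$ is closed. If $Z(\rho)$ is connected, the preimage of $\M$ in $G_0^c$ is a bundle with connected fibres over a Zariski open subset of the irreducible variety $Y$, so it is connected.
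\end{proof}

\begin{remark}
If $\mu$ is regular, then $e_\infty=0$. For fixed $\rho$ and a fixed conjugacy class of $\mu$, the union of the varieties $\M$ over all charges is then the fixed locus of $h$ in the Springer fibre of $e$.
\end{remark}

\section{The Unitary Groups}\label{S:unitary}

In this section $G=\U(N)$. The same statements hold for $\SU(N)$ when the mass is traceless.

An asymptotic type splits $V$ into blocks, irreducible under the triple of $e_\infty$, on which $\mu$ and $k$ are scalars. So a type is an unordered list of triples
$$(\mu_\alpha,k_\alpha,s_\alpha)\in\R\times\tfrac12\Z\times\tfrac12\Z_{\ge0},\qquad\sum(2s_\alpha+1)=N,$$
where $s_\alpha$ is the spin of the block.

\begin{definition}
The {\it graph} of the type has a vertex $(\alpha,j)$, of {\it height} $j$, for each $\alpha$ and each
$$j=2k_\alpha-2s_\alpha,\ 2k_\alpha-2s_\alpha+2,\ \dots,\ 2k_\alpha+2s_\alpha .$$
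It has an arrow from $(\alpha,j)$ to $(\beta,j+2)$ whenever $\beta=\alpha$ or $\mu_\beta>\mu_\alpha$.
\end{definition}

\begin{theorem}\label{T:paths}
A type is realized by a spherical monopole if and only if, for each $j\ge1$, the vertices of height $-j$ can be matched bijectively to those of height $j$ by pairwise vertex-disjoint directed paths.
\end{theorem}

\begin{proof}
The vertices index a basis of eigenvectors for $h$, the height being the eigenvalue. The arrows inside the blocks are the nonzero entries of $e_\infty$, and the other arrows index a basis of $\fn_2$. Let $x$ be the matrix with an independent variable on each arrow. If the entries inside the blocks are nonzero, a diagonal matrix conjugates $x$ into $e_\infty+\fn_2$. So, by Theorem \ref{T:existence}, the type is realized exactly when, for each $j$, the map $x^j:V_{-j}\to V_j$ is given by a square matrix whose determinant is a nonzero polynomial.

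By the Cauchy--Binet formula, this determinant is a signed sum over systems of vertex-disjoint paths of the products of their variables (compare Lindstr\"om \cite{Li}). A system is determined by its set of arrows, so no terms cancel.
\end{proof}

A given mass and charge allow only finitely many choices of spins. Theorem \ref{T:paths} therefore also decides whether a pair $(\mu,k)$ is realized.

Now suppose that all the spins vanish, as they must if the $N$ masses are distinct. A {\it chain} is a sequence of indices $\alpha_0,\dots,\alpha_n$, with $n\ge0$, along which the masses strictly increase and the charges are $-\frac n2,-\frac n2+1,\dots,\frac n2$. A single chain has irreducible isotropy. By Theorem \ref{T:moduli} it carries exactly one monopole, which is thus the Wilkinson--Bais monopole \cite{WB} with a constant added to the Higgs field.

\begin{corollary}\label{C:chains}
A type with vanishing spins is realized if and only if its indices can be partitioned into chains.
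\end{corollary}

\begin{proof}
Given a partition, take the direct sum of the monopoles of the chains. Conversely, suppose that $\M$ is nonempty. Split $\rho$ into irreducible summands, and let $T\subset Z(\rho)$ be the torus which acts on each by a scalar. Since $\M$ is projective, $T^c$ has a fixed point on it, by Borel's theorem. The corresponding exponent $\nu$ commutes with $T$ and $h$, so it is diagonal in the weight basis of each summand. As $e\in\fn^\nu$, the eigenvalues of $\nu$ strictly increase along each summand.
\end{proof}

It remains to see when there is more than these direct sums. For two disjoint chains $C$ and $C'$, define
\begin{align*}
w(C,C')={}&\#\{(\alpha,\beta)\in C\times C':k_\alpha=k_\beta\}\\
&-\#\{(\alpha,\beta)\in C\times C':|k_\alpha-k_\beta|=1,\ (k_\alpha-k_\beta)(\mu_\alpha-\mu_\beta)<0\}-\delta,
\end{align*}
where $\delta=1$ if the chains have the same length and $\delta=0$ otherwise. A monopole is {\it irreducible} if it is not a nontrivial orthogonal direct sum.

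\begin{theorem}\label{T:irreducible}
Suppose that the $N$ masses are distinct and that $C_1,\dots,C_m$ is a partition into chains. Then every $w(C_i,C_j)$ is nonnegative. Join $C_i$ to $C_j$ when $w(C_i,C_j)>0$, and let $c$ be the number of connected components of the resulting graph.

Every spherical monopole of this type has at least $c$ irreducible summands, and equality holds on a dense open subset of $\M$. In particular, there is an irreducible one if and only if $c=1$. The space $\M/Z(\rho)$ of isomorphism classes has real dimension
$$2\sum_{i<j}w(C_i,C_j)-m+c .$$
\end{theorem}

\begin{proof}
The gauge transformations fixing a $\rho$-monopole are constant and commute with its mass, so they form a compact abelian group. This group is normalized by the connected group $\rho(\SU(2))$, and hence is centralized by it. By Theorem \ref{T:moduli}, it is therefore the stabilizer in $Z(\rho)$ of the corresponding point of $\M$. It is a torus with one factor for each irreducible summand of the monopole.

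The group $Z(\rho)$ is a product of unitary groups, so $\M$ is connected. By the principal orbit theorem, one conjugacy class of stabilizers occurs on a dense open set, every stabilizer contains a member of that class, and the class can be computed in the slice representation at any point. We use the point given by the direct sum over the chains. There we may take $\nu=\mu$ diagonal, and the stabilizer is $T=\U(1)^m$, with characters $\chi_1,\dots,\chi_m$.

The tangent space to $\M$ at this point is the kernel of the surjection
$$\ad e:\fg_0/(\fl_0+\fn_0)\longrightarrow\fg_2/\fn_2 .$$
The source has a basis of matrix units, one for each unordered pair of indices with equal charges. The target has one for each pair with $k_\alpha=k_\beta+1$ and $\mu_\alpha<\mu_\beta$. No pair of either kind lies in a single chain. If a pair meets $C_i$ and $C_j$, then $T$ acts on its matrix unit by $(\chi_i\chi_j^{-1})^{\pm1}$, and both signs give the same real representation $R_{ij}$. The tangent space to the orbit $Z(\rho)/T$ consists of one copy of $R_{ij}$ for each pair of chains of equal length.

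Hence the slice representation is $\bigoplus_{i<j}R_{ij}^{\oplus w(C_i,C_j)}$, and the multiplicities are nonnegative. The generic stabilizer of a torus representation is its kernel, which here is $\U(1)^c$. The quotient of the slice by $T$ has the stated dimension.
\end{proof}

\section{Examples}

We close with some cases that illustrate the criteria. Charges are listed in order of increasing mass.

\begin{example}
Take $\SU(4)$ with distinct masses. By Corollary \ref{C:chains}, exactly thirteen charges are realized. The isotropies with summands of dimensions $(1,1,1,1)$, $(2,1,1)$, $(2,2)$, $(3,1)$ and $(4)$ contribute $1$, $6$, $2$, $3$ and $1$ of them. Theorem \ref{T:irreducible} shows that only three carry irreducible monopoles:
\begin{center}
\begin{tabular}{cccc}
$2k$ & isotropy & $\M$ & $\dim\M/Z(\rho)$\\ \hline
$(-3,-1,1,3)$ & $(4)$ & a point & $0$\\
$(-2,0,0,2)$ & $(3,1)$ & $\C P^1$ & $1$\\
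$(-1,-1,1,1)$ & $(2,2)$ & $\C P^1\times\C P^1$ & $1$
\end{tabular}
\end{center}
On the other hand, $2k=(-3,1,-1,3)$ is the charge of a spherically symmetric point monopole, and its topological charges $(3,2,3)$ are all positive. It admits no partition into chains, so no smooth spherical monopole has this charge.
\end{example}

\begin{example}
For $\SU(2\ell)$ consider two blocks, $(-m,-q,s)$ and $(m,q,s)$, where $m,q>0$ and $2s+1=\ell$. A path from the lowest vertex to the highest has to pass from the first block to the second, and this is possible exactly when $2q\le\ell$. In that case all the other paths required by Theorem \ref{T:paths} exist too: if there are two vertices of height $j$, we use the paths inside the blocks. So this type is realized if and only if $2q\le\ell$.

Compare this with direct sums of monopoles having irreducible isotropy. If such a monopole has the masses $-m$ and $m$ with multiplicities $a$ and $b$, its charges are $-b/2$ and $a/2$. A direct sum with the charges above thus requires $2q$ to divide $\ell$. For $\ell=3$ and $q=1$ we get a spherical $\SU(6)$-monopole whose mass and charge are not those of any such sum.
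\end{example}

\begin{example}
Let $G$ be the compact group $G_2$, let $\rho$ be subregular and let $\mu$ be regular. The degree zero part of the Lie algebra is $\mathfrak{gl}(2,\C)$, the degree two part is the space of binary cubics, and $e$ is a cubic with distinct roots. The flag variety $G_0^c/P_0$ is $\C P^1$, and $\M$ is the set of points at which $e$ vanishes to order at least $\dim\fn_{-2}$. So exactly two charges occur. For one of them $\M$ consists of three points, and for the other $\M=\C P^1$. Since $Z(\rho)$ is finite, the second charge carries a two-parameter family of nonisomorphic monopoles.
\end{example}

\begin{example}
Let $(M^{2n},\omega)$ be a compact symplectic manifold with the hard Lefschetz property, and let $f$ be a perfect Morse function with distinct critical values. The space $V=H^\bullet(M,\C)$ has a homogeneous basis $v_p$, indexed by the critical points, such that the $v_p$ with $f(p)>t$ span the kernel of restriction to $\{f\le t\}$. These kernels are ideals, so $[\omega]v_p$ is a combination of the $v_q$ with $f(q)>f(p)$. By Theorem \ref{T:existence}, there is a spherical monopole with
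$$\mu_p=f(p),\qquad 2k_p=\operatorname{index}(p)-n .$$
The space $\C P^{N-1}$ gives the Wilkinson--Bais monopoles, and $\C P^1\times\C P^1$ gives the second row of the table above.
\end{example}

\begin{thebibliography}{99}

\bibitem{BW} F.~A. Bais and H.~A. Weldon. Exact monopole solutions in $\SU(N)$ gauge theory. {\it Phys. Rev. Lett.}, 41:601--604, 1978.

\bibitem{Bi} O.~Biquard. Sur les \'equations de Nahm et la structure de Poisson des alg\`ebres de Lie semi-simples complexes. {\it Math. Ann.}, 304:253--276, 1996.

\bibitem{BCGPS} M.~C. Bowman, E.~Corrigan, P.~Goddard, A.~Puaca and A.~Soper. Construction of spherically symmetric monopoles using the Atiyah--Drinfeld--Hitchin--Manin--Nahm formalism. {\it Phys. Rev. D}, 28:3100, 1983.

\bibitem{CDLNY} B.~Charbonneau, A.~Dayaprema, C.~J. Lang, \'A.~Nagy and H.~Yu. Construction of Nahm data and BPS monopoles with continuous symmetries. {\it J. Math. Phys.}, 63:013507, 2022.

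\bibitem{DLP} C.~De Concini, G.~Lusztig and C.~Procesi. Homology of the zero-set of a nilpotent vector field on a flag manifold. {\it J. Amer. Math. Soc.}, 1:15--34, 1988.

\bibitem{Do} S.~K. Donaldson. Nahm's equations and the classification of monopoles. {\it Comm. Math. Phys.}, 96:387--407, 1984.

\bibitem{GGO} N.~Ganoulis, P.~Goddard and D.~Olive. Self-dual monopoles and Toda molecules. {\it Nuclear Phys. B}, 205:601--636, 1982.

\bibitem{IS} T.~Ioannidou and P.~M. Sutcliffe. Monopoles and harmonic maps. {\it J. Math. Phys.}, 40:5440--5455, 1999.

\bibitem{Ja} S.~Jarvis. A rational map for Euclidean monopoles via radial scattering. {\it J. Reine Angew. Math.}, 524:17--41, 2000.

\bibitem{Ko} A.~G. Kovalev. Nahm's equations and complex adjoint orbits. {\it Quart. J. Math. Oxford}, 47:41--58, 1996.

\bibitem{Kr} P.~B. Kronheimer. Instantons and the geometry of the nilpotent variety. {\it J. Differential Geom.}, 32:473--490, 1990.

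\bibitem{LS80} A.~N. Leznov and M.~V. Saveliev. Representation theory and integration of nonlinear spherically symmetric equations to gauge theories. {\it Comm. Math. Phys.}, 74:111--118, 1980.

\bibitem{LS83} A.~N. Leznov and M.~V. Saveliev. Two-dimensional exactly and completely integrable dynamical systems. {\it Comm. Math. Phys.}, 89:59--75, 1983.

\bibitem{Li} B.~Lindstr\"om. On the vector representations of induced matroids. {\it Bull. London Math. Soc.}, 5:85--90, 1973.

\bibitem{Lo} S.~\L ojasiewicz. Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels. In {\it Les \'Equations aux D\'eriv\'ees Partielles}, pages 87--89. CNRS, Paris, 1963.

\bibitem{PS} M.~K. Prasad and C.~M. Sommerfield. Exact classical solution for the 't~Hooft monopole and the Julia--Zee dyon. {\it Phys. Rev. Lett.}, 35:760--762, 1975.

\bibitem{Uh} K.~K. Uhlenbeck. Connections with $L^p$ bounds on curvature. {\it Comm. Math. Phys.}, 83:31--42, 1982.

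\bibitem{We} E.~J. Weinberg. A continuous family of magnetic monopole solutions. {\it Phys. Lett. B}, 119:151--154, 1982.

\bibitem{WB} D.~Wilkinson and F.~A. Bais. Exact $\SU(N)$ monopole solutions with spherical symmetry. {\it Phys. Rev. D}, 19:2410--2415, 1979.

\bibitem{WG} D.~Wilkinson and A.~S. Goldhaber. Spherically symmetric monopoles. {\it Phys. Rev. D}, 16:1221--1231, 1977.

\end{thebibliography}

\end{document}
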